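\documentclass[onecolumn,pre,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QED}{\ \textbf{Q.E.D.}\medskip}
\begin{document}

\title{Rigorous proof for the non-local correlation functions\\
in frustrated rings without an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-lying states of the antiferromagnetic transverse Ising ring with an odd
number $N$ of sites have a correlation function proportional to
$(-1)^r(1-2r/N)$. The known proofs rest on free fermions. We prove this law, and
its extension to any number of local observables, for every translationally
invariant finite-range chain with a gapped ground state of period two and no
coexisting phase. No integrability, internal symmetry or small parameter is
required. Such a chain has a kink energy $\varepsilon>0$. The law holds in every
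translationally invariant state whose energies stay below $3\varepsilon$, and in
the full Gibbs state when $T\ln N$ stays below $\varepsilon$. The transverse Ising
ring, for which we also derive the thermal crossover function, shows that neither
threshold can be raised.
\end{abstract}
\maketitle

\section{Introduction}

An order of period two does not fit on a ring with an odd number $N$ of sites, and
the mismatch is visible in correlations at distances comparable to $N$. The
standard example is the transverse Ising ring
\begin{equation}
H_{\rm I}=J\sum_{j=1}^{N}\sigma_j^x\sigma_{j+1}^x-h\sum_{j=1}^{N}\sigma_j^z,
\qquad 0<h<J. \label{ising}
\end{equation}
For its ground state, Campostrini \textit{et al}. \cite{CPV} inferred from
numerical data that
\begin{equation}
C^{xx}_{r,N}=\langle\sigma_0^x\sigma_r^x\rangle\simeq(-1)^r m^2\Big(1-\frac{2r}{N}\Big),
\label{law}
\end{equation}
with $m^2=(1-h^2/J^2)^{1/4}$. Dong, Li and Chen \cite{DLC} derived this from a
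Toeplitz determinant. Dong, Zheng and Li \cite{DZL} extended it to the $2N$ states
of the one-kink band, and argued that it therefore persists at temperatures
$T\ll4h$ (we set $k_B=1$). Mari\'c and Franchini \cite{MF} later evaluated these
determinants with the $1/N$ correction and a rigorous remainder. The factor
$1-2r/N$ has also been found in other free-fermion rings \cite{MF,cluster}.

Less is known for interacting rings. Datta and Kennedy \cite{DK} constructed the
kink dispersion of strongly anisotropic antiferromagnets by a convergent
expansion. Mari\'c, Giampaolo and Franchini \cite{MGF} studied local order near
the classical Ising point, assuming that a bounded number of classical kinks
suffices to describe it. See Ref.~\cite{review} for a recent review. To our
knowledge there has been no general proof of Eq.~(\ref{law}) beyond free fermions.

Here we show that the factor $1-2r/N$ follows from gapped order of period two
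alone. The result covers all local observables, all multipoint functions, all
translationally invariant states below the three-kink threshold, and the full
Gibbs state up to a sharp temperature of order $1/\ln N$. It contains the
asymptotic formula of Ref.~\cite{DZL} as a special case. Our remainder is $o(1)$
without a rate, so for free fermions Ref.~\cite{MF} remains more precise.

The idea is that a ring can be cut and rejoined at almost no cost wherever it is
locally ordered. A state with three distant kinks can then be split into three
frustrated rings, which is too expensive. One kink remains, and translational
invariance distributes it uniformly. We borrow two familiar devices: the swap of
two copies of a chain, known from the theory of invertible states (see, e.g.,
Ref.~\cite{KSY}), and the IMS localization formula \cite{CFKS}.

Section II defines the class of models. Section III develops the cutting
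procedure, and Sec.~IV uses it to find the cost of a kink. The general theorem is
stated and proved in Sec.~V. In Sec.~VI we apply it to concrete chains and show
that its thresholds are sharp.

\section{The model and its ordered states}

Each site carries a space of finite dimension $d$. An observable is local if it
acts on finitely many sites, and $A_x$ is the translate of $A$ by $x$. The
Hamiltonian of a ring of $L$ sites is
\begin{equation}
H_L=\sum_{j=1}^{L}g_j,
\end{equation}
where $g=g^\dagger$ acts on the sites $0,\dots,R$. We add a constant to $g$ so that
the minimal energy per site of the infinite chain is zero. The ground-state energy
$E(L)$ of $H_L$ is then bounded. For the upper bound, restrict a minimizing state
to $L$ sites. For the lower bound, repeat the ground state of the ring
periodically along the chain.

We make two hypotheses on the infinite chain, whose formal Hamiltonian is $H$.

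\smallskip
\noindent\textbf{(H1)} There is a state $\varphi_+$ invariant under translation by
two sites but not by one. With $\varphi_-(A)=\varphi_+(A_1)$, the mixture
$\bar\varphi=(\varphi_++\varphi_-)/2$ is the only translationally invariant state
of zero energy per site.

\smallskip
\noindent\textbf{(H2)} For some $\gamma>0$ and all local $A$,
\begin{equation}
\varphi_+(A^\dagger[H,A])\ge\gamma\big(\varphi_+(A^\dagger A)-|\varphi_+(A)|^2\big).
\end{equation}

Let $\mathcal H$, $\Omega$ and $\hat H$ be the GNS space, vector and Hamiltonian of
$\varphi_+$, with $\hat H\Omega=0$. Hypothesis (H2) says that $\Omega$ is a
nondegenerate ground state with gap at least $\gamma$. In particular $\varphi_\pm$
are pure. We use three known facts about such a state.

\smallskip
\noindent\textbf{(F1)} \emph{Split property} (Ref.~\cite{Matsui}, based on the area
law \cite{area}). One has $\mathcal H=\mathcal H_{\rm l}\otimes\mathcal H_{\rm r}$,
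where observables on sites $\le0$ act on the first factor and those on sites
$\ge1$ on the second.

\noindent\textbf{(F2)} \emph{Clustering} (Ref.~\cite{NS}, Theorem 4.1). There is
$\nu>0$ such that
$|\varphi_+(AB)-\varphi_+(A)\varphi_+(B)|\le C_A\|B\|\e^{-\nu\ell}$ for local $A,B$
whose supports are at distance $\ell\geq1$. The constant $C_A$ does not depend
on $B$.

\noindent\textbf{(F3)} The vectors $A\Omega$ with $A$ local are a core for $\hat H$,
because local observables are a core for the generator of the dynamics
(Ref.~\cite{BR}, Theorem 6.2.4).
\smallskip

Since $\varphi_+\ne\varphi_-$, we can fix a local order parameter $O=O^\dagger$ with
$\varphi_\pm(O)=\pm1$. We let it act on a \emph{cell} $0,\dots,b-1$ with $b$ even.
By (F2) its block averages tend to $\pm1$ in probability, so $\varphi_+$ and
$\varphi_-$ are inequivalent. Hence any state bounded by a multiple of
$\bar\varphi$ belongs to the set $\mathcal M$ of mixtures of $\varphi_+$ and
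$\varphi_-$.

All statements below concern sequences of states on growing rings. We omit the
index of the sequence and pass to subsequences when needed. The letter $C$ denotes
constants independent of the lengths. For a state $\rho$ with entropy $S(\rho)$ we
write
\begin{equation}
\F(\rho)=\rho(H_L)-TS(\rho),\qquad F(L)=\min_\rho\F(\rho).
\end{equation}
The minimum is attained by the Gibbs state, and
$E(L)-TL\ln d\le F(L)\le E(L)$. For several disconnected rings the minimal free
energy is the sum of their $F$'s. At $T=0$ the Gibbs state means the uniform
mixture of ground states.

The \emph{local state} of $\rho$ at a site $x$ is $A\mapsto\rho(A_x)$. We call $x$
\emph{ordered} if all limit points of its local state lie in $\mathcal M$, and of
\emph{type} $s=\pm$ if its local state tends to $\varphi_s$. Three observations
will be used often.

First, if $x$ has type $s$, then $x+j$ has type $(-1)^js$ for fixed $j$. Second,
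if several sites at diverging distances have definite types, their joint local
state tends to the product of the $\varphi_s$, because a state with pure marginals
is a product. Third, by (H1) and compactness, translationally invariant states of
energy $o(L)$ tend locally to $\bar\varphi$. This includes Gibbs states with
$T\to0$, whose energy is at most $E(L)+TL\ln d$.

An arc of length $r$ whose ends have types $s$ and $s'$ is called \emph{broken} if
$s'\neq(-1)^rs$. When an odd ring is divided into arcs whose ends have definite
types, the number of broken arcs is odd.

\section{Cutting and joining the rings}

To \emph{reconnect} two sites $x$ and $y$ means to make $y+1$ the successor of $x$,
and $x+1$ the successor of $y$. If the sites lie on different rings, the rings
merge. If they lie on the same ring, it splits in two, and one part has $y-x$
sites. Let $H$ and $H'$ be the total Hamiltonians before and after. They act on
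the same Hilbert space.

\medskip
\textbf{Lemma 1:} \textit{For every $\eta>0$ there are an integer $w$, a unitary
$W$ and a self-adjoint $Y$, the last two acting on two copies of $[-w,w]$, such
that $(\varphi_+\otimes\varphi_+)(Y)\le\eta$ and}
\begin{equation}
W_{x,y}^\dagger H'W_{x,y}=H+Y_{x,y} \label{rec}
\end{equation}
\textit{whenever the intervals of radius $w$ around $x$ and $y$ are disjoint.}

\textbf{Proof:} Take two copies of the infinite chain, with formal Hamiltonian
$H^{(2)}$, GNS Hamiltonian $\hat H^{(2)}$ and ground state
$\Phi=\Omega\otimes\Omega$. This doubled chain also satisfies (F2) and (F3).
Reconnecting the two origins replaces $H^{(2)}$ by $H^{(2)}+B$, with $B$ local.

By (F1) there is a unitary $\Sigma$, with $\Sigma^2=1$, that exchanges the two
right half-chains. The exchange maps the interaction $H^{(2)}$ to $H^{(2)}+B$ and
back, so $\Sigma B\Sigma=-B$. The operators $\Sigma\hat H^{(2)}\Sigma$ and
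$\hat H^{(2)}+B$ generate the same dynamics on an irreducibly represented algebra.
They therefore differ by a constant $c$. Conjugating once more with $\Sigma$ gives
$2c=0$. Thus the spectrum of $\hat H'=\hat H^{(2)}+B$ starts at zero. By (F3) there
is a local $A$ with $\|A\Phi\|=1$ and $\langle A\Phi,\hat H'A\Phi\rangle\le\eta/2$.

We now replace $A$ by a unitary. For large $\ell$ and any local $X$ acting outside
$[-\ell,\ell]$, we have $A^\dagger XA=A^\dagger AX$, so (F2) gives
\[
|\langle A\Phi,XA\Phi\rangle-\langle\Phi,X\Phi\rangle|\le C_A\|X\|\e^{-\nu\ell}.
\]
The reduced density matrices of $A\Phi$ and $\Phi$ outside $[-\ell,\ell]$ thus
differ by $O(\e^{-\nu\ell})$ in trace norm. By Uhlmann's theorem \cite{Uhlmann}
there is a unitary $W$ on the two copies of $[-\ell,\ell]$ with
$\|W\Phi-A\Phi\|=O(\e^{-\nu\ell/2})$. Moreover
$\|\hat H'W\Phi\|\le\|[H^{(2)},W]\|+\|B\|=O(\ell)$. The expectations of $\hat H'$ in
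$W\Phi$ and $A\Phi$ therefore differ by $O(\ell\e^{-\nu\ell/2})$. Fix $\ell$ so that
this is below $\eta/2$, and put
\[
Y=W^\dagger[H^{(2)},W]+W^\dagger BW,\qquad w=\ell+R.
\]
Then $\langle\Phi,Y\Phi\rangle=\langle W\Phi,\hat H'W\Phi\rangle\le\eta$. The
operator $Y$ involves only terms within distance $w$ of the cuts, so
Eq.~(\ref{rec}) holds in any geometry.\QED

The unitary does not change the entropy. Hence \emph{reconnecting two distant sites
of type $+$ raises the energy, and the free energy, by at most $\eta+o(1)$.} For
several reconnections with disjoint intervals the operators $Y$ add.

In particular, consider a broken arc from $x$ to $y$ whose length diverges. One of
the sites $x+w+1$, $x+w+2$ has type $+$, and so does one of $y-w-1$, $y-w-2$. Their
distance is odd because the arc is broken. Reconnecting them detaches an odd ring
of diverging length. We call this \emph{cutting out the arc}. It acts only inside
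the arc.

Definite types will be produced by measurements that barely disturb the energy.
Choose disjoint cells on a ring, and let $z=(z_i)$ be the joint eigenvalues of the
copies of $O$ on them. Write $z'\sim z$ if $z'\ne z$ and they differ only in cells
that meet the support of a single $g_j$. A probability kernel $p(a|z)$ defines
operators $K_a=p(a|z)^{1/2}$ with $\sum_aK_a^2=1$. The outcome $a$ has weight
$p_a=\rho(K_a^2)$ and leaves the \emph{branch} $\rho_a=K_a\rho K_a/p_a$. With
$\mathcal D$ the classical relative entropy, define
\begin{equation}
\kappa=\max_z\sum_{z'\sim z}\mathcal D\big(p(\cdot|z)\,\|\,p(\cdot|z')\big).
\end{equation}
If $p(a|z)\propto\e^{u(a,z)}$ and $|u(a,z)-u(a,z')|\le\delta$ for all $a$,
Hoeffding's lemma gives
\begin{equation}
\mathcal D\big(p(\cdot|z)\,\|\,p(\cdot|z')\big)\le\delta^2/2. \label{hoef}
\end{equation}

\medskip
\textbf{Lemma 2:} \textit{For a measurement with $n$ outcomes,}
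\begin{align}
\big\|K_aHK_a-\tfrac12(K_a^2H+HK_a^2)\big\|&\le C\kappa, \label{ims}\\
\sum_ap_a\F(\rho_a)&\le\F(\rho)+C\kappa+T\ln n. \label{avg}
\end{align}

\textbf{Proof:} Decompose $H$ into blocks $H_{zz'}$. An off-diagonal block vanishes
unless $z'\sim z$. Its norm is at most $C$, since only terms that meet a changed
cell contribute. The operator in Eq.~(\ref{ims}) is self-adjoint, with blocks
\[
-\tfrac12\big(\sqrt{p(a|z)}-\sqrt{p(a|z')}\big)^2H_{zz'}.
\]
The sum over $a$ of the squared bracket is at most the relative entropy. Bounding
the norm by the largest row sum gives Eq.~(\ref{ims}), and also
$\|\sum_aK_aHK_a-H\|\le C\kappa$.

The branch $\rho_a$ has the same spectrum as $\rho^{1/2}K_a^2\rho^{1/2}/p_a$, and
these states average to $\rho$. Therefore $S(\rho)\le\sum_ap_aS(\rho_a)+\ln n$,
which proves Eq.~(\ref{avg}).\QED

\textbf{Lemma 3:} \textit{Let $x_1,\dots,x_k$ be ordered sites of $\rho$ at
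diverging distances, with $k$ fixed. Along a subsequence there is a measurement
with outcomes $s\in\{\pm\}^k$, convergent weights $p_s$ and $\kappa\to0$, such that
$x_i$ has type $s_i$ in every branch $\rho_s$ of positive limiting weight. For local
observables $A^{(i)}$,}
\begin{equation}
\rho\Big(\prod_iA^{(i)}_{x_i}\Big)=\sum_sp_s\prod_i\varphi_{s_i}(A^{(i)})+o(1).
\label{mix}
\end{equation}

\textbf{Proof:} Let the local state at $x_i$ tend to
$t_{i,+}\varphi_++t_{i,-}\varphi_-$. Let $\ell\to\infty$ so slowly that the
intervals of radius $b\ell$ around the $x_i$ are disjoint, and that on each of them
$\rho$ differs from this limit by $o(1)$ in norm. Put
\[
M_i=\frac1\ell\sum_{j=0}^{\ell-1}O_{x_i+jb},\qquad
f_{i,\pm}=\Big(\frac{\exp(\pm\ell^{1/4}M_i)}{2\cosh(\ell^{1/4}M_i)}\Big)^{1/2},\qquad
K_s=\prod_if_{i,s_i}.
\]
Each $z$ has $O(\ell)$ neighbours $z'$, and Eq.~(\ref{hoef}) applies with
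$\delta=O(\ell^{-3/4})$. Thus $\kappa=O(\ell^{-1/2})$. The block estimate of Lemma 2
also gives $\|[K_s,X]\|\to0$ for any bounded $X$ acting on a bounded number of
sites.

Let $A\ge0$ be local. The factors of $K_s$ belonging to the other sites are
contractions and eventually commute with $A_{x_i}$. Since $M_i\to\pm1$ in
probability in $\varphi_\pm$,
\[
\rho(K_sA_{x_i}K_s)\le\rho(f_{i,s_i}A_{x_i}f_{i,s_i})\to t_{i,s_i}\varphi_{s_i}(A).
\]
So if $p_s$ has a positive limit, every limit point of the local state of $\rho_s$
at $x_i$ is bounded by a multiple of the pure state $\varphi_{s_i}$, and equals it.
Equation (\ref{mix}) follows from $\|\sum_sK_sXK_s-X\|\to0$.\QED

\section{The cost of a kink}

\textbf{Lemma 4:} \textit{If $L,M\to\infty$ and $T\to0$, then}
\begin{equation}
F(L+M)\le F(L)+F(M)+o(1). \label{merge}
\end{equation}
\textit{Furthermore $E(L)\to0$ along even $L$, and the kink energy}
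\begin{equation}
\varepsilon=\lim_{L\to\infty,\ L\ {\rm odd}}E(L)
\end{equation}
\textit{exists and satisfies $\varepsilon\ge\gamma/2$.}

\textbf{Proof:} Apply Lemma 3 at one site of the Gibbs state. Both outcomes have
limiting weight $1/2$, and both have free energy at least $F(L)$. By
Eq.~(\ref{avg}) the branch of type $+$ has free energy $F(L)+o(1)$. Do the same on
the second ring and reconnect. As $\eta$ is arbitrary, Eq.~(\ref{merge}) follows.
Taking $T=0$, it also holds for $E$.

Let $e$ be the lower limit of $E(L)$ along even $L$. Equation (\ref{merge}) gives
$e\le2e$, so $e\ge0$. For the upper limit let $M$ be even and large. Restrict
$\varphi_+$ to the sites $1,\dots,(2k+2)M$ and close them into a ring. The energy is
at most $C$. Reconnect $2jM$ with $(2j+1)M$ for $j=1,\dots,k$. This leaves $k$ rings
of length $M$ and one further ring, so
\[
kE(M)-C\le C+k\,\varphi_+(Y_{0,M}).
\]
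Letting $k\to\infty$, then $M\to\infty$, then $\eta\to0$ gives $\limsup E(M)\le0$.

For odd $N$ and $L$ with $L\to\infty$ and $N-L\to\infty$, Eq.~(\ref{merge}) now gives
$E(N)\le E(L)+o(1)$. So the upper and lower limits along odd lengths coincide.

To bound $\varepsilon$, take the infinite chain in the state $\varphi_+$ and two
rings of odd length $L$. Prepare each ring with energy $\varepsilon+o(1)$ and a site
of type $+$. Reconnect these sites with the chain sites $0$ and $2L$, and reconnect
the chain sites $4L$ and $6L$ with each other. The result is an infinite chain and a
ring of length $2L$. As many sites were removed from the chain as were inserted, so
a finite permutation restores its labels. The new state is thus a density matrix on
the product of $\mathcal H$ and the space of the ring, and Eq.~(\ref{rec}) gives
\[
\langle\hat H\rangle+E(2L)\le2\varepsilon+3\eta+o(1).
\]
The original sites between $w$ and $2L-w$ were not acted upon, but their labels were
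shifted by the odd number $L$. The new state therefore equals $\varphi_-$ on a block
of diverging length, and its overlap with $\Omega$ tends to zero. By (H2),
$\langle\hat H\rangle\ge\gamma-o(1)$. Hence $2\varepsilon\ge\gamma$.\QED

At positive temperature a kink gains entropy from its position. The next lemma
shows that it gains essentially no more than $\ln L$.

\medskip
\textbf{Lemma 5:} \textit{Let $L\to\infty$ through odd values, let
$\limsup T\ln L\le\theta<\infty$, and let $\delta>0$. Along a subsequence there are
odd $M$, with $M\to\infty$ and $L-M\to\infty$, such that}
\begin{equation}
F(L)\ge F(L-M)+\varepsilon-\theta-\delta. \label{extract}
\end{equation}

\textbf{Proof:} First, we locate a kink in the Gibbs state. Let
$n=\lfloor L/b\rfloor$ and let $z_i$ be the value of $O_{ib}$ for $0\le i<n$. Extend
this sequence by $z_{i+n}=-z_i$. A \emph{window} is a run of $\ell\le n$ consecutive
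indices modulo $n$, and $\mu$ denotes the absolute value of the mean of $z_i$ over
it. Choose powers of two $\ell_0\to\infty$ with $T\ell_0\to0$ and $\ell_0/L\to0$.

For given $z$ we draw nested random windows. The first has as its length the largest
power of two not exceeding $n$, and is drawn among all $n$ positions. Each later one
is drawn among the windows of half the length inside its predecessor. We stop at
length $\ell_0$. At length $\ell$ the probabilities are proportional to
$\exp(-\ell^{1/4}\mu)$, and there are at most $2\ell$ candidates. The outcome $a$ of
our measurement is the last window alone, so there are at most $L$ outcomes.

Shifting a window by one step changes its signed mean by at most $C/\ell$, and $n$
steps reverse the sign. So at the first stage some candidate has $\mu\le C/\ell$. At
a later stage some candidate has $\mu\le\mu'+C/\ell$, where $\mu'$ belongs to the
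predecessor. Indeed, if the means over its two halves have the same sign, one of the
halves will do, and otherwise the mean changes sign as we slide from one to the
other. The expected $\mu$ in the drawing exceeds the minimum by at most
$\ell^{-1/4}\ln(2\ell)$. Summing over the stages, the expected final $\mu$ is at most
$C\ell_0^{-1/5}$ for every $z$.

Given the predecessor, only $O(\ell)$ neighbours $z'$ affect the stage of length
$\ell$. By Eq.~(\ref{hoef}) each contributes $O(\ell^{-3/2})$ to the relative
entropy. The chain rule, and the fact that forgetting the earlier windows cannot
increase relative entropy, give $\kappa\le C\sum_\ell\ell^{-1/2}\le C\ell_0^{-1/2}$.
Writing $\mu_a$ for the observable $\mu$ of the window $a$, we have
\[
\sum_ap_a\big[\F(\rho_a)-F(L)+\ell_0^{1/10}\rho_a(\mu_a)\big]\le\theta+o(1).
\]
Both $\F(\rho_a)-F(L)$ and $\rho_a(\mu_a)$ are nonnegative. So there is a window
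whose branch $\rho'$ satisfies
\begin{equation}
\F(\rho')\le F(L)+\theta+o(1),\qquad\rho'(\mu)\to0. \label{found}
\end{equation}

Second, we show that most sites of the arc $I$ covered by this window are ordered.
Let $H_I$ be the sum of the terms inside $I$. Replace $\rho'$ by the product of
$\bar\varphi$ on $I$ and the marginal of $\rho'$ outside $I$. The energy changes by
$-\rho'(H_I)+O(1)$, and the entropy falls by at most $|I|\ln d$. The free energy
cannot fall below $F(L)$, so $\rho'(H_I)$ is bounded above. By (H1) the average of
the local states over $I$ tends to $\bar\varphi$.

It follows that all but a fraction $o(1)$ of these local states approach
$\mathcal M$. Otherwise, by compactness, a fraction bounded away from zero would lie
in a closed convex set disjoint from $\mathcal M$. Their average would have a limit
point in that set which is bounded by a multiple of $\bar\varphi$, and this is
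impossible.

Third, we find a broken arc in $I$. Fix a large $k$, draw $k$ cells of the window
independently and uniformly, and let $Z$ be the mean of their $z_i$. The average of
$\rho'(Z^2)$ over the draws is at most $\rho'(\mu^2)+\|O\|^2/k$. With probability
tending to one, the first sites of these cells approach $\mathcal M$ in the above
sense and are at diverging distances. We can therefore fix such a draw with
$\rho'(Z^2)\le\|O\|^2/k+o(1)$, and apply Lemma 3 to it.

If a pattern $s$ breaks no arc inside $I$, the $k$ variables all have the same mean
$\pm1$ in the corresponding product state. (The sign in $z_{i+n}=-z_i$ compensates
for the odd distance between the last cell and the first.) There $Z^2$ has mean at
least $1$. By Eq.~(\ref{mix}) such patterns have total limiting weight at most
$\|O\|^2/k$. All branches have free energy at least $F(L)$. So by Eqs.~(\ref{avg})
and (\ref{found}), some branch of positive limiting weight has a broken arc inside
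$I$ and free energy at most $F(L)+\theta/(1-\|O\|^2/k)+o(1)$.

Cutting out that arc detaches an odd ring of length $M\le|I|$, and gives
\[
F(L-M)+F(M)\le F(L)+\frac{\theta}{1-\|O\|^2/k}+\eta+o(1).
\]
Since $M\to\infty$ and $TM\to0$, we have $F(M)\to\varepsilon$. Taking $k$ large and
$\eta$ small proves Eq.~(\ref{extract}).\QED

\section{General theorem}

\textbf{Theorem:} \textit{Assume (H1) and (H2), and let $N\to\infty$ through odd
values. Let $\rho$ be either}

\textit{(a) any translationally invariant state, pure or mixed, supported in the
spectral subspace $H_N\le E_*$, where $E_*<3\varepsilon$ is fixed; or}

\textit{(b) the Gibbs state of $H_N$ at a temperature with
$\limsup T\ln N<\varepsilon$.}

\noindent\textit{Fix local observables $A^{(1)},\dots,A^{(k)}$. Let the sites
$0\le x_1<\dots<x_k<N$ divide the ring into arcs of lengths $r_a=x_{a+1}-x_a$, with
$x_{k+1}=x_1+N$. If all $r_a\to\infty$, then}
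\begin{equation}
\rho\Big(\prod_{i=1}^kA^{(i)}_{x_i}\Big)=\sum_{a=1}^k\frac{r_a}{2N}\sum_{s=\pm}\
\prod_{i\le a}\varphi_s\big(A^{(i)}_{x_i}\big)\prod_{i>a}\varphi_{-s}\big(A^{(i)}_{x_i}\big)+o(1).
\label{multi}
\end{equation}
\textit{In particular, with $m_A=[\varphi_+(A)-\varphi_-(A)]/2$, for $r\to\infty$ and
$N-r\to\infty$,}
\begin{equation}
\rho(A_0B_r)=\bar\varphi(A)\bar\varphi(B)+(-1)^rm_Am_B\Big(1-\frac{2r}{N}\Big)+o(1).
\label{two}
\end{equation}

\textbf{Proof:} In both cases $\rho$ tends locally to $\bar\varphi$, so Lemma 3
applies. We first show that a pattern $s$ with three or more broken arcs has
limiting weight zero. Suppose that its limiting weight is positive. Cutting two of
the broken arcs out of a state with these types leaves three odd rings. Their
lengths $L_1,L_2,L_3$ diverge and add up to $N$.

\emph{Case (a).} Let $P$ be the spectral projection onto $H_N\le E_*$. The local
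convergence to $\bar\varphi$ is uniform over translationally invariant states
supported in $P$. Hence one choice of $\ell$ in Lemma 3, and thus one $K_s$, serves
all of them. Let $Q$ be the average of $K_s^2$ over translations. Choose a unit
eigenvector $\chi$ of $PQP$ for its largest eigenvalue $p$, such that $\chi$ is also
an eigenvector of the translation. Then $\|K_s\chi\|^2=p\ge\rho(K_s^2)$ is bounded
away from zero, and
\[
\langle\chi,K_s^2H_N\chi\rangle=\langle\chi,PQP\,H_N\chi\rangle
=p\,\langle\chi,H_N\chi\rangle\le pE_*.
\]
By Eq.~(\ref{ims}) the branch $K_s\chi/\sqrt p$ has energy at most $E_*+o(1)$. By
Lemma 3 it has the types $s$. Cutting it gives
\[
3\varepsilon+o(1)=E(L_1)+E(L_2)+E(L_3)\le E_*+2\eta+o(1),
\]
which is false for small $\eta$.

\emph{Case (b).} By Eq.~(\ref{avg}), $\F(\rho_s)=F(N)+o(1)$. Cutting $\rho_s$ gives
\[
F(L_1)+F(L_2)+F(L_3)\le F(N)+2\eta+o(1).
\]
Apply Lemma 5 to $L_1$ and $L_2$, with $\theta=\limsup T\ln N$. This yields odd
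$M_1,M_2$ with
\[
F(L_1-M_1)+F(L_2-M_2)+F(L_3)+2(\varepsilon-\theta-\delta)\le F(N)+2\eta+o(1).
\]
On the other hand, Eq.~(\ref{merge}) gives
\[
F(N)\le F(L_1-M_1)+F(L_2-M_2)+F(L_3)+F(M_1+M_2)+o(1),
\]
and $F(M_1+M_2)\le E(M_1+M_2)\to0$ because $M_1+M_2$ is even. Hence
$\varepsilon-\theta\le\delta+\eta$, which is false for small $\delta$ and $\eta$.

So in both cases, and for every division into a fixed number of diverging arcs,
exactly one arc is broken with weight tending to one. By Eq.~(\ref{mix}) and
translational invariance, an arc of length $r$ is broken with weight
$\beta(r)+o(1)$, where
\[
\beta(r)=\tfrac12\big[1-(-1)^r\rho(O_0O_r)\big].
\]
For every such division we therefore have
\begin{equation}
\beta(r_a)\ge-o(1),\qquad\sum_a\beta(r_a)\to1. \label{sum}
\end{equation}

Let $r\to\infty$ and $r/N\to\alpha<1$. Fix a large integer $n$, and put
$u=\lfloor N/n\rfloor$ and $j=\lfloor\alpha n\rfloor+2<n$. We use Eq.~(\ref{sum}) for
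three divisions. Taking $n-1$ arcs of length $u$ and the remainder gives
$(n-1)\beta(u)\le1+o(1)$. Comparing the division into $j$ arcs of length $u$ and the
remainder with the division $(r,\,ju-r,\,N-ju)$ gives $\beta(r)\le j\beta(u)+o(1)$.
Thus $\limsup\beta(r)\le j/(n-1)$, and $n\to\infty$ yields
$\limsup\beta(r)\le\alpha$. For $\alpha=1$ this bound is immediate. Both the
$\beta(r_a)$ and the $r_a/N$ add up to one in the limit, so
\[
\beta(r_a)=r_a/N+o(1).
\]

Two patterns, $s$ and $-s$, break the arc $a$ alone. Replacing every $A^{(i)}$ by its
translate $A^{(i)}_1$ leaves the left side of Eq.~(\ref{mix}) unchanged and exchanges
$\varphi_+$ and $\varphi_-$ on the right. The product states are linearly
independent, so $p_s-p_{-s}\to0$. Each of the two patterns thus has weight
$r_a/2N+o(1)$. Their types are $\pm(-1)^{x_i}$ for $i\le a$ and $\mp(-1)^{x_i}$ for
$i>a$, and Eq.~(\ref{mix}) becomes Eq.~(\ref{multi}).

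Every subsequence has a further subsequence on which this holds, so it holds for the
whole sequence. Equation (\ref{two}) is the case $k=2$.\QED

\section{Evaluation of the correlation functions}

\subsection{Interacting rings}

The Majumdar--Ghosh chain is frustration free. Its pure zero-energy states are the
two dimer coverings, and it has a gap \cite{AKLT}. So the \emph{Theorem} applies. The
bond energy $\mathbf S_0\cdot\mathbf S_1$ takes the values $-3/4$ and $0$ in the two
coverings, and on odd rings we obtain
\begin{equation}
\big\langle(\mathbf S_0\cdot\mathbf S_1)(\mathbf S_r\cdot\mathbf S_{r+1})\big\rangle
=\frac{9}{64}\Big[1+(-1)^r\Big(1-\frac{2r}{N}\Big)\Big]+o(1).
\end{equation}

The hypotheses also hold for arbitrary weak interactions that respect the spin flip
$\Pi=\prod_j\sigma_j^z$, throughout the kink phase of Eq.~(\ref{ising}).

\medskip
\textbf{Proposition:} \textit{Let $H^0$ be joined to
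$J\sum_j\sigma_j^x\sigma_{j+1}^x$ by a piecewise smooth path of translationally
invariant chains of bounded range, quadratic in Jordan--Wigner fermions, with
quasiparticle energies bounded away from zero. Let $V=V^\dagger$ be local and commute
with $\Pi$. Then $H^0+\lambda\sum_jV_j$ satisfies (H1) and (H2) for all sufficiently
small $|\lambda|$.}

\textbf{Proof:} We work on even rings. Each sector $\Pi=\pm1$ is described by a
periodic or antiperiodic fermion Hamiltonian. By Hastings's theorem \cite{stab}, a
gapped local quadratic fermion Hamiltonian keeps a nondegenerate ground state and a
gap, uniformly in the size, under sufficiently weak even local interactions. We may
therefore prolong the path to $H^0+\lambda\sum_jV_j$. For any local self-adjoint $V'$
commuting with $\Pi$, we may prolong it further by $t\sum_jV'_j$ with $|t|$ small. At
the start of the path the two fermionic ground states are
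$(|+\rangle\pm|-\rangle)/\sqrt2$, where $|\pm\rangle$ are the N\'eel states. They have
the parity required by their sectors, and keep it by continuity.

Quasi-adiabatic continuation \cite{HW,BMNS} along the path gives a unitary $U$ that
commutes with $\Pi$ and with translations, and transports the ground state of each
sector. For local $A$, the operators $U^\dagger AU$ and $UAU^\dagger$ are local up to
tails that decay faster than any power, and $U^\dagger AU$ is continuous along the
path. Both statements are uniform in $L$. Since $|+\rangle$ and $|-\rangle$ differ on
every site, $\langle-|U^\dagger AU|+\rangle$ decays faster than any power of $L$.
Summing this over the terms of the Hamiltonian shows that the splitting between the
two sectors tends to zero.

Let $\varphi_\pm$ be limits of $U|\pm\rangle$ along a subsequence. They are exchanged
by translation and by $\Pi$. They differ, because the almost local operator
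$U\sigma_0^xU^\dagger$ takes the values $\pm1$. Applying the gap above the doublet to
the vector $AU|+\rangle$, whose overlap with $U|-\rangle$ tends to zero, gives (H2).

As a limit of ring ground states, $\bar\varphi$ minimizes the energy per site. In the
same way the prolonged path gives minimizers $\bar\varphi_t$ for $g+tV'$, with
$\bar\varphi_t(V')\to\bar\varphi(V')$ as $t\to0$. If $\psi$ is any translationally
invariant minimizer for $g$, then
\[
\psi(g)+t\psi(V')\ge\bar\varphi_t(g)+t\bar\varphi_t(V')\ge\psi(g)+t\bar\varphi_t(V').
\]
Using both signs of $t$ we get $\psi(V')=\bar\varphi(V')$. So the average of $\psi$ and
its spin flip is $\bar\varphi$. Hence $\psi\le2\bar\varphi$ and $\psi\in\mathcal M$.
Translational invariance forces $\psi=\bar\varphi$, which is (H1).\QED

Consequently Eq.~(\ref{law}) holds in all the states (a) and (b) of
$H_{\rm I}+\lambda\sum_jV_j$, for every $h<J$ and small $|\lambda|$, with
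$m=\varphi_+(\sigma_0^x)$. Examples are $V=\sigma_0^z\sigma_1^z$ and
$V=\sigma_0^x\sigma_2^x$. The interaction changes the amplitude and leaves the factor
$1-2r/N$ intact.

\subsection{The transverse Ising ring and the two thresholds}

We recall the solution of Eq.~(\ref{ising}) \cite{LSM,DLC,DZL}. There are two parity
channels, each with $N$ equally spaced momenta $q$. In either channel an odd number
of quasiparticles is present. Their energies are $2\omega(q)$, with
$\omega(q)=|J-h\e^{\ii q}|$. Thus $\varepsilon=2(J-h)$, and the $2N$ states of
Ref.~\cite{DZL} are those with one quasiparticle.

For $h<J/2$ all of them lie below $3\varepsilon$. For any $h<J$, choose a polynomial
$f$ with $f(\cos q)$ so close to $1/\omega(q)$ that $\tilde\omega=\omega f(\cos q)$
obeys $0<\max\tilde\omega<3\min\tilde\omega$. Replacing $\omega$ by $\tilde\omega$
gives a finite-range quadratic chain with the same eigenstates. It satisfies the
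\emph{Proposition}, as one sees by interpolating linearly from $f$ to $1$. All $2N$
states lie below its three-kink threshold. The \emph{Theorem} therefore recovers the
formula of Ref.~\cite{DZL} for the whole band.

To test the thresholds, let $r/N\to\alpha\in(0,1)$. For a Gaussian weight with
occupations $n_q=n_{-q}$, Wick's theorem gives $C^{xx}_{r,N}=\det G[n]$, where
\[
G[n]=\sum_q(1-2n_q)D_q\,v_qv_q^\dagger,\qquad
D_q=-\frac{J-h\e^{-\ii q}}{\omega(q)},\qquad
v_q=\frac{1}{\sqrt N}\big(\e^{-\ii qj}\big)_{j=1}^r.
\]
Since $\sum_qv_qv_q^\dagger=1$ and $-\operatorname{Re}D_q\ge(1-h^2/J^2)^{1/2}$, the
inverse of $G[0]$ is uniformly bounded. The matrix $G[0]$ is a block of a circulant
matrix with exponentially decaying entries. So $G[0]v_q-D_qv_q$ consists of boundary
terms and has norm $O(N^{-1/2})$, uniformly in $q$. Szeg\H{o}'s theorem gives the
usual value $\det G[0]=(-1)^rm^2+o(1)$ \cite{Pfeuty}. If $\sum_q|n_q|$ is bounded,
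continuity of the determinant in trace norm yields
\begin{equation}
\det G[n]=(-1)^rm^2\det\Big(1-2\sum_qn_qv_qv_q^\dagger\Big)+o(1). \label{det}
\end{equation}

First, occupy the momenta $0$ and $\pm2\pi/N$. The energy of this translationally
invariant eigenstate tends to $3\varepsilon$. Equation (\ref{det}) reduces to a
$3\times3$ determinant, and
\begin{equation}
\frac{(-1)^rC^{xx}_{r,N}}{m^2}\to y_0^3-y_0(2y_1^2+y_2^2)-2y_1^2y_2,
\end{equation}
with $y_0=1-2\alpha$, $y_1=2\sin(\pi\alpha)/\pi$ and $y_2=\sin(2\pi\alpha)/\pi$. This
is $1-6\alpha+O(\alpha^2)$, so the threshold in (a) cannot be raised.

Second, consider the Gibbs state. Projecting onto odd quasiparticle number gives, in
each channel,
\begin{equation}
C^{xx}_{r,N}=\frac{\det G[n^+]-\zeta\det G[n^-]}{1-\zeta},\qquad
1-2n_q^\pm=\Big(\tanh\frac{\omega(q)}{T}\Big)^{\pm1},\qquad
\zeta=\prod_q\tanh\frac{\omega(q)}{T}.
\end{equation}
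The Gibbs expectation is a convex combination of the two channels. Define
\[
\Lambda_N=N\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\e^{-2\omega(q)/T}.
\]
Suppose that $\Lambda_N\to\Lambda\in(0,\infty)$, which implies $T\ln N\to\varepsilon$.
Then $\max_q|n_q^\pm|\to0$. Also $\sum_qn_q^\pm\to\pm\Lambda$, because the error of the
Riemann sum is bounded by the total variation of $\e^{-2\omega/T}$, which tends to
zero. So $\zeta\to\e^{-2\Lambda}$, and the last determinant in Eq.~(\ref{det}) tends to
$\e^{\mp2\Lambda\alpha}$. We arrive at the crossover function
\begin{equation}
C^{xx}_{r,N}=(-1)^r\Big(1-\frac{h^2}{J^2}\Big)^{1/4}
\frac{\sinh[\Lambda(1-2r/N)]}{\sinh\Lambda}+o(1). \label{sinh}
\end{equation}
This agrees with the picture of a dilute gas of independent kinks \cite{SY},
conditioned on an odd total number. It differs from Eq.~(\ref{law}) for every
$\Lambda>0$, so the threshold in (b) cannot be raised either.

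Finally, let $\Lambda_N\to\infty$, and put $\tau=N^{-1}\sum_q\tanh^2(\omega(q)/T)$.
Then $\tau^N\to0$ and $\zeta\to0$. Hadamard's inequality gives
$|\det G[n^+]|\le\tau^{r/2}$. By Jacobi's identity, $\zeta|\det G[n^-]|$ is the modulus
of the complementary minor of the inverse circulant, so it is at most
$\tau^{(N-r)/2}$. Hence $C^{xx}_{r,N}\to0$. This covers every fixed $T>0$. For the full
Gibbs state, the condition $T\ll4h$ of Ref.~\cite{DZL} must therefore be replaced by
one that depends on the size: the non-local correlation is insensitive to temperature
below $T\simeq2(J-h)/\ln N$ and disappears above it.

\end{document}
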